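\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{A short proof that locally trivial deformation functors can fail Schlessinger's condition $(H_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyamoto showed that, in every positive characteristic, Schlessinger's condition $(H_1)$ can fail for the locally trivial deformations of a rational curve, and of a normal rational projective surface with a single rational double point. We give a short proof of both statements. For a variety without vector fields, $(H_1)$ forces a first-order deformation to be locally trivial as soon as it becomes so after the substitution $\varepsilon=\lambda^p$. The equations $y^p=x^{p+1}+\varepsilon$ and $y^p=xz+\varepsilon$ violate this, and they are easily placed on a curve and on a blow-up of $\mathbb{P}^1\times\mathbb{P}^1$ that have no vector fields.
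\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $k$. The infinitesimal deformations of $X$ that are products Zariski-locally form a subfunctor $\Def'_X$ of the deformation functor $\Def_X$. Schlessinger's condition $(H_1)$ is necessary for such a functor to have a hull \cite[Theorem 2.11]{Sch}. In characteristic $0$ it holds for $\Def'_X$ \cite[Corollary 2.6]{BGL}. The case of positive characteristic was raised by Flenner and Kosarew \cite[p.~630]{FK} and settled by Miyamoto \cite[Theorem 1.1]{Mi1}, whose result we reprove.

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $p>0$. Over $k$ there are
\begin{enumerate}
\item[(i)] a singular rational projective curve, and
\item[(ii)] a normal rational projective surface whose only singular point is a rational double point,
\end{enumerate}
for which the locally trivial deformation functor does not satisfy $(H_1)$.
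\end{theorem}

Part (i) is Theorem \ref{curve} and part (ii) is Theorem \ref{surface}.

The proof in \cite{Mi1} constructs a pair of deformations from explicit transition functions; for the surface these live on five charts of a subvariety of $\mathbb{P}^9$. It then constrains the infinitesimal automorphisms and excludes every way of gluing the pair, separately for each example. A second proof for the curve, given in \cite{Mi2}, rests on an obstruction theory for Hasse--Schmidt derivations.

We use different varieties, chosen to have no vector fields. Then there is only one way to glue, and no automorphisms have to be followed through the argument. Moreover, it is enough to write down one first-order deformation, on a cover by two open sets. A single lemma handles both examples, and the computation behind it is
\[
y^p-\lambda^p=(y-\lambda)^p .
\]

We take from \cite{Mi1} the singularities $y^p=x^{p+1}$ and $y^p=xz$, the translation of $y$, and the small extension $k[\lambda]/(\lambda^{p+1})\to k[\lambda]/(\lambda^p)$. The role of non-liftable automorphisms was pointed out in \cite[Remark 2.9]{BGL}. That gluing is unique in the absence of automorphisms goes back to \cite[\S 3]{Sch}. The passage from fiber products to subrings in Lemma \ref{descent} is modeled on a known observation about deformation conditions for Galois representations (cf.\ \cite{Gou}; to our recollection it is due to M.~Dickinson). Removing vector fields by blowing up points is standard; see for instance \cite{MS}. No result of these papers is used in the proofs below.

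\section{Preliminaries}

Fix a field $k$ of characteristic $p>0$ and a separated $k$-scheme $X$ of finite type. A \emph{vector field} on $X$ is a $k$-derivation $\mathcal{O}_X\to\mathcal{O}_X$.

Let $A$ be an Artinian local $k$-algebra with residue field $k$. A \emph{deformation} of $X$ over $A$ is a flat $A$-scheme whose closed fiber is identified with $X$. Isomorphisms of deformations are required to induce the identity on $X$. A deformation is \emph{trivial} if it is isomorphic to $X\otimes_kA$, and \emph{locally trivial} if it is trivial on each member of some Zariski open cover of $X$. The sets $\Def'_X(A)\subset\Def_X(A)$ consist of the isomorphism classes of locally trivial deformations and of all deformations, respectively. We write $f_*$ for base change along a homomorphism $f$; it preserves local triviality. Condition $(H_1)$ for $\Def'_X$ says that
\[
\Def'_X(A'\times_AA'')\longrightarrow \Def'_X(A')\times_{\Def'_X(A)}\Def'_X(A'')
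\]
is onto for every $A'\to A$ and every surjection $A''\to A$ with one-dimensional kernel.

Throughout, $k[\varepsilon]$ is the ring of dual numbers, so $\varepsilon^2=0$, and
\[
B=k[\lambda]/(\lambda^{p+1}),\qquad \varphi\colon k[\varepsilon]\to B,\quad \varphi(\varepsilon)=\lambda^p .
\]

\begin{lemma}\label{descent}
Assume that $X$ has no nonzero vector field and that $\Def'_X$ satisfies $(H_1)$. Let $\mathcal{X}$ be a deformation of $X$ over $k[\varepsilon]$. If $\varphi_*\mathcal{X}$ is locally trivial, then so is $\mathcal{X}$.
\end{lemma}

\begin{proof}
Put $A=B/(\lambda^p)$ and $\overline{A}=B\times_AB=\{(b+c\lambda^p,b): b\in B,\ c\in k\}$. The $k$-algebra homomorphisms
\[
i\colon k[\varepsilon]\to\overline{A},\quad \varepsilon\mapsto(\lambda^p,0),
\qquad
r\colon\overline{A}\to k[\varepsilon],\quad (b+c\lambda^p,b)\mapsto b(0)+c\varepsilon
\]
satisfy $r\circ i=\operatorname{id}$. So it suffices to show that $\mathcal{Y}=i_*\mathcal{X}$ is locally trivial.

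The base changes of $\mathcal{Y}$ along the two projections $\overline{A}\to B$ are $\mathcal{Y}_1=\varphi_*\mathcal{X}$ and $\mathcal{Y}_2=X\otimes_kB$. Both are locally trivial, and both reduce to $X\otimes_kA$. By $(H_1)$ there is a locally trivial deformation $\mathcal{Y}'$ over $\overline{A}$ whose two base changes admit isomorphisms $\sigma_j\colon\mathcal{Y}_j\to\mathcal{Y}'_j$ for $j=1,2$.

Over $A$, the maps $\sigma_1$ and $\sigma_2$ differ by an automorphism $\operatorname{id}+\lambda D_1+\dots+\lambda^{p-1}D_{p-1}$ of $\mathcal{O}_X\otimes_kA$. The first nonzero $D_n$ would be a vector field, so $\sigma_1$ and $\sigma_2$ agree over $A$. Tensoring the exact sequence $0\to\overline{A}\to B\oplus B\to A\to0$ with the flat sheaf $\mathcal{O}_{\mathcal{Y}}$ shows that $\mathcal{O}_{\mathcal{Y}}$ is the fiber product of $\mathcal{O}_{\mathcal{Y}_1}$ and $\mathcal{O}_{\mathcal{Y}_2}$ over their common reduction to $A$. The same holds for $\mathcal{Y}'$. Hence $(\sigma_1,\sigma_2)$ is an isomorphism $\mathcal{Y}\simeq\mathcal{Y}'$.
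\end{proof}

\begin{lemma}\label{criterion}
Assume that $X$ has no nonzero vector field, and that an open subset $U\subset X$ is a neighborhood of the origin $P$ in a hypersurface
\[
y^p=h(x_1,\dots,x_n),\qquad h\in(x_1,\dots,x_n)^2\subset k[x_1,\dots,x_n].
\]
Suppose that $X$ has a deformation $\mathcal{X}$ over $k[\varepsilon]$ which is given on $U$ by $y^p=h+\varepsilon$ and is locally trivial on $X\setminus\{P\}$. Then $\Def'_X$ does not satisfy $(H_1)$.
\end{lemma}

\begin{proof}
On $U$, the deformation $\varphi_*\mathcal{X}$ is given by $(y-\lambda)^p=h$, so it is trivial there. Thus $\varphi_*\mathcal{X}$ is locally trivial.

If $\mathcal{X}$ were trivial near $P$, then $P$ would extend to a section of $\mathcal{X}\to\Spec k[\varepsilon]$. All coordinates of this section lie in $k\varepsilon$, so $y^p$ and $h$ vanish on it, and the equation gives $\varepsilon=0$. Thus $\mathcal{X}$ is not locally trivial, and Lemma \ref{descent} rules out $(H_1)$.
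\end{proof}

\section{Example I: A rational curve}

We start from the cuspidal curve $y^p=x^{p+1}$ and identify some of its smooth points in order to remove the vector fields. In $k[t]$, put
\[
x=t^p,\qquad y=t^{p+1},\qquad g=y^p+y+1,\qquad w=xg,\qquad R=k[y,w].
\]
Since $x=w/g$ and $t=y/x$, we have
\[
R[1/g]=k[x,y,1/g],\qquad R[1/(yg)]=k[t,1/(tg)].
\]
Let $X$ be $\Spec R$ with the smooth point $t=\infty$ added; that is, glue $\Spec R$ to $\mathbb{P}^1\setminus\{tg=0\}$ along $\Spec k[t,1/(tg)]$. The map $\mathbb{P}^1\to X$ is finite, surjective and birational, so $X$ is an integral rational projective curve. The open set $U=\Spec R[1/g]$ is a neighborhood of the singular point $P=(0,0)$ in the plane curve $y^p=x^{p+1}$.

Deform $U$ by the equation $y^p=x^{p+1}+\varepsilon$, which is monic in $y$ and hence flat over $k[\varepsilon]$. On $U\setminus\{P\}$ the function $x$ is invertible and
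\[
x^{p+1}+\varepsilon=(x+\varepsilon x^{-p})^{p+1},
\]
so the deformation is trivial there. Glue it to the trivial deformation of $X\setminus\{P\}$, and call the result $\mathcal{X}$.

\begin{lemma}\label{curvefields}
The curve $X$ has no nonzero vector field.
\end{lemma}

\begin{proof}
Write a vector field as $D=a\,\frac{d}{dt}$ with $a\in k(t)$. Regularity at $t=\infty$ gives $\deg a\le2$. As $dx/dt=0$, $dy/dt=t^p$ and $dg/dy=1$, the ring $R$ contains
\[
q:=Dy=t^pa\qquad\text{and}\qquad Dw=t^pq .
\]
In particular, $q$ is a polynomial in $t$ of degree at most $p+2$.

The polynomial $g(y)$ has $p$ distinct roots $c\in\overline{k}$, all nonzero. For each of them, $y$ and $w$ are constant on the set of the $p+1$ solutions of $t^{p+1}=c$. Hence so are $q$ and $t^pq$. But $t^p$ is not constant on this set, so $q$ vanishes on it. Thus $q$ has at least $p(p+1)>p+2$ zeros. Therefore $q=0$ and $D=0$.
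\end{proof}

\begin{theorem}\label{curve}
For the singular rational projective curve $X$, the functor $\Def'_X$ does not satisfy $(H_1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{curvefields}, Lemma \ref{criterion} applies to $\mathcal{X}$ with $h=x^{p+1}$.
\end{proof}

\section{Example II: A normal rational surface}

Let $x,y$ be affine coordinates on the two factors of $Y=\mathbb{P}^1\times\mathbb{P}^1$. In this section, $X$ is the blow-up of $Y$ along the finite subscheme $Z$ consisting of the three reduced points
\[
(0,1),\qquad(1,0),\qquad(\infty,\infty)
\]
and the subscheme $x=y^p=0$ supported at the origin $O$. It is an integral rational projective surface, smooth outside the fiber $E$ over $O$.

Put $W=\mathbb{A}^2\setminus\{(0,1),(1,0)\}$. Since $x,y^p$ is a regular sequence, the part of $X$ over $W$ is the hypersurface $xz_1=y^pz_0$ in $W\times\mathbb{P}^1$. It is covered by the two charts
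\[
U\colon\ y^p=xz\quad(z=z_1/z_0),\qquad\qquad V\colon\ x=y^pz'\quad(z'=z_0/z_1).
\]
The chart $V$ is smooth and contains all of $E$ except the origin $P$ of $U$. So $P$ is the only singular point of $X$. It is a rational double point of type $A_{p-1}$, and in particular $X$ is normal.

Deform the part of $X$ over $W$ by the equation
\[
xz_1=(y^p-\varepsilon)z_0 .
\]
On $U$ this reads $y^p=xz+\varepsilon$, which is flat over $k[\varepsilon]$. On $V$ it reads $x=(y^p-\varepsilon)z'$, which is a trivial deformation with coordinates $y,z'$. Over $W\setminus\{O\}$ the functions $x$ and $y^p-\varepsilon$ have no common zero, so there the deformation projects isomorphically onto $(W\setminus\{O\})\otimes_kk[\varepsilon]$. Glue it to the trivial deformation of $X\setminus E$. The resulting deformation $\mathcal{X}$ of $X$ is trivial on $V$ and on $X\setminus E$, and these two sets cover $X\setminus\{P\}$.

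\begin{lemma}\label{surfacefields}
The surface $X$ has no nonzero vector field.
\end{lemma}

\begin{proof}
A vector field $D$ on $X$ restricts to $Y\setminus Z$. It extends from there to $Y$, because $Y$ is smooth and $Z$ has codimension two. As $T_Y=\mathcal{O}(2,0)\oplus\mathcal{O}(0,2)$, we have $D=D'+D''$, where $D'$ and $D''$ come from vector fields on the two factors.

Let $Q$ be one of the three reduced points of $Z$, with local coordinates $u,v$ centered at $Q$. On the chart of $X$ with coordinates $u$ and $s=v/u$, we have $Dv=s\,Du+u\,Ds$ with $Ds$ regular. Restricting to the exceptional curve $u=0$ gives
\[
(Dv)(Q)=s\cdot(Du)(Q).
\]
Since $s$ is not constant on that curve, $D$ vanishes at $Q$. Hence each of $D'$ and $D''$ vanishes at $0$, $1$ and $\infty$. As $T_{\mathbb{P}^1}$ has degree $2$, both are zero.
\end{proof}

\begin{theorem}\label{surface}
For the normal rational projective surface $X$, whose only singular point is the rational double point $P$, the functor $\Def'_X$ does not satisfy $(H_1)$.
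\end{theorem}

\begin{proof}
By Lemma \ref{surfacefields}, Lemma \ref{criterion} applies to $\mathcal{X}$ with $h=xz$.
\end{proof}

\end{document}
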